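\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{Dynamical Domain Wall and Localization of Chiral Fermion at All Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending the work of Toyozato, Higuchi and Nojiri (arXiv:1510.01099) on factorized warp factors, we
study a fermion with Yukawa coupling $\lambda$ to an arbitrary smooth dynamical domain wall in five
dimensions. No symmetry or separation of variables is assumed. We prove that, on a finite time interval,
the fermion stays in a layer of width $O(\lambda^{-1/2})$ uniformly in its energy if and only if the wall
is totally umbilic. It then also stays chiral as $\lambda\to\infty$. This covers every smooth reflection
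symmetric wall, including the non-factorized cosmological ones considered in arXiv:0810.3746. We also
find the sharp energy scales, $\lambda^{2/3}$ and $\lambda$, at which the four dimensional Weyl equation
fails on a non-umbilic wall and on a generic umbilic wall.
\end{abstract}

\maketitle

\section{Introduction \label{I}}

A fermion whose mass changes sign across a flat wall has a chiral mode bound to the wall \cite{JR}. This
mechanism underlies the proposal that we live on a defect in higher dimensions \cite{Akama,RuSh}, and it
survives on static walls which localize gravity \cite{RS,KT}. For cosmology it is needed on a wall which
evolves \cite{SV,GTV}. George, Trodden and Volkas \cite{GTV} examined the general homogeneous and
isotropic metric. They found a term in the Dirac equation which obstructs the usual chiral mode.

Toyozato, Higuchi and Nojiri \cite{THN} obtained a localized chiral fermion in the two scalar model of
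\cite{TBN,HN}, whose metric is $dw^2+\e^{u(t,w)}ds^2_\mathrm{FRW}$. Their solution requires
$\e^{u}=T(t)W(w)$. The factor $T$ can then be absorbed in the four dimensional metric, so the obstruction
of \cite{GTV} is absent rather than overcome. The sequel \cite{HN2} concerns vector fields.

More is known for walls which do not move. The Dirac operator of a hypersurface in Euclidean space arises
as a large mass limit \cite{MOP,AF}. For a static curve in the plane, wave packets with momenta of order
$\lambda^{1/2}$, where $\lambda$ is the Yukawa coupling, have been constructed with error bounds
\cite{BBD,Bal,Drouot}. Semiclassical measures have been studied for such a curve \cite{Vac} and for a
static sphere \cite{AV}. It is also known that energetic zero modes can leave a curved cosmic string
\cite{BM,Ibe} or a brane in a Lorentz violating bulk \cite{Dub}. To our knowledge, there has been no
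localization estimate uniform in the energy for a general moving wall, and no criterion for when one holds.

In this paper we give this criterion for an arbitrary smooth wall, which need not be homogeneous. The
answer depends on two tensors defined in (\ref{KJ}): the trace-free extrinsic curvature $\hat K$ and a
trace-free tidal tensor $J$. For fermions of energy up to $E=E(\lambda)$, with $\lambda\to\infty$, we prove
the following.
\begin{center}
\begin{tabular}{l|l|l}
wall & the fermion stays on the wall & it obeys the Weyl equation of the induced metric\\ \hline
$\hat K\neq0$ & if and only if $E=o(\lambda)$ & if and only if $E=o(\lambda^{2/3})$\\
$\hat K=0$, $J\neq0$ & for all $E$, and it stays chiral & if and only if $E=o(\lambda)$\\
$\hat K=0$, $J=0$ & for all $E$, and it stays chiral & if $E=o(\lambda^{3/2})$; for all $E$ on an FRW wall
\end{tabular}
\end{center}
A wall with $\hat K=0$ is called totally umbilic. Such walls are the photon surfaces of \cite{CVE,Perlick},
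which light rays tangent to them never leave. The related confinement of classical particles was studied in
\cite{Seahra}. Ray optics suggests our criterion but cannot prove its sufficiency, because the chiral mode
lies where the positive and negative frequency branches of the Dirac equation meet. Our main step is an
estimate which holds both there and at arbitrarily high momentum.

Section \ref{II} fixes the setting and the precise meaning of the table. Localization is treated in section
\ref{III}, and the Weyl equation and chirality in section \ref{IV}. Section \ref{V} applies the results to
FRW walls, and section \ref{VI} discusses their scope.

\section{Domain wall model and Dirac equation \label{II}}

The backgrounds of \cite{TBN,HN,THN} come from the action
\be
\label{action}
S=\int d^5x\sqrt{-g}\left\{\frac{R}{2\kappa^2}
-\frac12\mathcal G_{pq}\,\partial_M\phi^p\partial^M\phi^q-U\right\},\qquad(\phi^1,\phi^2)=(\phi,\chi),
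\ee
where the functions $\mathcal G_{pq}$ and $U$ of the scalars are reconstructed from the desired metric. We
use the field equations only in the examples. Elsewhere $g_{MN}$ and $\chi$ are arbitrary smooth fields,
independent of $\lambda$. The fermion is a test field satisfying
\be
\label{Dirac}
\Gamma^M\nabla_M\Psi+\lambda\chi\Psi=0,\qquad\lambda\geq1 .
\ee
Our $\lambda$ is the constant $\tilde f$ of \cite{THN}, in units set by the background.

The wall is the hypersurface $\chi=0$, on which $\nabla\chi$ is assumed spacelike and non-zero. On the wall
put $n=\nabla\chi/|\nabla\chi|$ and $s=|\nabla\chi|^{-1/2}$. Let $\gamma^{(0)}_{\mu\nu}$ be the induced
metric, $\mathcal D_\mu$ its covariant derivative and $K_{\mu\nu}$ the extrinsic curvature. We define
\be
\label{KJ}
\hat K_{\mu\nu}=\left[K_{\mu\nu}\right]_\mathrm{tf},\qquad
J_{\mu\nu}=\left[R_{\mu n\nu n}+s^{-1}\mathcal D_\mu\mathcal D_\nu s\right]_\mathrm{tf}.
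\ee
Here tf denotes the trace-free part, and the sign of the five dimensional curvature is such that
$R_{\mu n\nu n}=\gamma^{(0)}_{\mu\nu}$ for constant curvature $+1$. By $\hat K\neq0$ or $J\neq0$ we mean
that the tensor does not vanish identically.

Choose any function $z$ with $z=0$ and $\nabla z=n/s$ on the wall, for instance
$z=\chi|\nabla\chi|^{-1/2}$. Extend the coordinates $x^\mu=(t,\bm x)$ of the wall so that they are constant
along the gradient lines of $z$. Near the wall every metric then takes the form
\be
\label{metric}
ds^2=b(x,z)^2dz^2+\e^{u(x,z)}\gamma_{\mu\nu}(x,z)dx^\mu dx^\nu,\qquad b(x,0)=s,\quad u(x,0)=0,
\ee
where $u$ is fixed by requiring that $\det\gamma$ be independent of $z$. Appendix \ref{A} shows that
\be
\label{expand}
\gamma=\gamma^{(0)}+2sz\hat K+O(z^2),\qquad
\gamma=\gamma^{(0)}-s^2z^2J+O(z^3)\quad\mbox{if }\hat K=0 .
\ee

We work in a slab $0\leq t\leq T$, $\bm x\in\mathbb R^3$, $|z|<\delta$. In the slab we assume that
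$b^{\pm1}$, $u$, $\gamma^{\pm1}$ and $\chi$ are bounded with all their derivatives, and that $\gamma^{tt}$
is negative and bounded away from zero. Outside the slab we assume only that the slices of constant $t$
extend to a foliation by Cauchy surfaces. The letter $C$ denotes constants which may depend on the
background and on $T$, but never on $\lambda$, on the energy or on the initial state.

Write $\Psi=\e^{-3u/4}b^{-1/2}|\det\gamma|^{-1/4}\Phi$, and decompose $\Phi=(\Phi_+,\Phi_-)$ according to
the chirality $\Gamma^{\hat5}=\pm1$. As shown in Appendix \ref{A}, Eq.~(\ref{Dirac}) becomes
\be
\label{chiral}
W\Phi_+-D^\dagger\Phi_-=0,\qquad\bar W\Phi_--D\Phi_+=0,\qquad D=\nu\,(\partial_z+\lambda\mu)\,\nu ,
\ee
with $\nu^2=\e^{u/2}/b$ and $\mu=b\chi$. Here $W=i\sigma^\mu\partial_\mu+\cdots$ and
$\bar W=i\bar\sigma^\mu\partial_\mu+\cdots$ are the two Weyl operators of $\gamma$ at fixed $z$, written so
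that they are formally self-adjoint for $d^4x$. The choice of $z$ gives $\mu=z+O(z^2)$. We take $\delta$ so
small that $1/2\leq\mu/z\leq2$.

The conserved norm has the density $\Phi_+^\dagger\sigma^t\Phi_++\Phi_-^\dagger\bar\sigma^t\Phi_-$, so in
the slab it is equivalent to the $L^2(d^3x\,dz)$ norm. Let $\Phi$ be a solution, and let $\Phi_a$ be a
spinor supported in the slab for which the left hand sides of (\ref{chiral}) equal $\mathcal R$. We call
$\mathcal R$ the residual. Integration by parts and Duhamel's formula give
\be
\label{Duhamel}
i\frac{d}{dt}(\Phi,\Phi_a)=\int d^3x\,dz\,\Phi^\dagger\mathcal R,\qquad
\|\Phi-\Phi_a\|_t\leq\|\Phi-\Phi_a\|_0+C\int_0^t\|\mathcal R\|\,dt' .
\ee

The profile of the chiral mode is
\be
\label{profile}
f(x,z)=\vartheta(z)\left(\frac\lambda\pi\right)^{1/4}\frac{\nu(x,0)}{\nu(x,z)}
\exp\left[-\lambda\int_0^z\mu\,dz'\right].
\ee
The smooth cutoff $\vartheta$ equals one for $|z|\leq\delta/4$ and is supported in $|z|<\delta/2$. We
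consider the solution of (\ref{chiral}) with initial value
\be
\label{data}
\Phi|_{t=0}=(f\psi_0,0),\qquad\int d^3x\,\psi_0^\dagger\sigma^t\psi_0\big|_{z=0}=1,
\ee
so that $\|\Phi\|=1+O(\lambda^{-1/2})$. We say that the energy is at most $E$, where $1\leq E\leq\infty$,
if the Fourier transform of $\psi_0(\bm x)$ is supported in $|\bm p|\leq E$. The value $E=\infty$ allows
every square integrable $\psi_0$. Let $\psi$ solve the Weyl equation of the induced metric,
$W_0\psi=0$ with $W_0=W|_{z=0}$, with initial value $\psi_0$.

To measure the distance from the wall, take a smooth odd non-decreasing function $\rho(z)$ with
$|\rho|<\delta$, equal to $z$ for $|z|\leq\delta/2$ and constant for $z\geq3\delta/4$. Extend $|\rho|$ by
this constant outside the slab. We define
\be
\label{defs}
\Delta_z(\lambda,E)=\sup\|\rho\,\Phi(t)\|,\qquad
\Delta_W(\lambda,E)=\sup\|\Phi(t)-(f\psi(t),0)\| ,
\ee
where the suprema run over $0\leq t\leq T$ and over all states (\ref{data}) of energy at most $E$. Both
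quantities are non-decreasing in $E$. The two columns of the table state when $\Delta_z\to0$ and when
$\Delta_W\to0$.

\section{Localization of Fermion \label{III}}

In this section we show that $\Delta_z(\lambda,\infty)\to0$ exactly when $\hat K=0$.

We first remove the dependence on the region far from the wall. Replace $z$ by $\rho(z)$ in the arguments
of $\gamma$, $\nu$ and $\mu$. This defines an auxiliary equation (\ref{chiral}) for all $z\in\mathbb R$,
with bounded coefficients. Let $\Phi'$ be its solution with the data (\ref{data}). The residual of
$\vartheta\Phi'$ in the true equation is $O(|\partial_z\vartheta|\,|\Phi'|)$, so (\ref{Duhamel}) gives
\be
\label{compare}
\|\Phi-\vartheta\Phi'\|\leq C\sup_t\|\rho\,\Phi'\| .
\ee
The same holds with $\Phi$ and $\Phi'$ exchanged. The two values of $\Delta_z$ therefore bound each other up
to a constant. In the rest of this section we use the auxiliary equation and drop the prime.

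Put $h=1/\lambda$. Let $N$, $\bm N$ and $\bm e_i$ be the lapse, the shift and a spatial orthonormal frame
of $\gamma$. After a bounded smooth redefinition of $\Phi$ which preserves chirality (Appendix \ref{A}),
the norm is that of $L^2(\mathbb R^4)$, and
\be
\label{Ham}
ih\,\partial_t\Phi=\left[\Op(c)+hV\right]\Phi,\qquad c=c_0+\sum_{j=1}^5c_j\alpha^j ,
\ee
\be
c_0=-\bm N\cdot\bm\xi,\qquad c_i=N\bm e_i\cdot\bm\xi\quad(i=1,2,3),\qquad
c_4=N\nu^2\zeta,\qquad c_5=N\nu^2\mu .
\ee
Here $\Op$ is Weyl quantization with $(\bm\xi,\zeta)\to-ih(\partial_{\bm x},\partial_z)$. The matrix $V$ is
Hermitian, independent of $h$, and bounded with all derivatives. With Pauli matrices $\tau_i$ acting on the
chirality index,
\be
\alpha^i=\tau_3\otimes\sigma^i,\qquad\alpha^4=\tau_2,\qquad\alpha^5=\tau_1,\qquad\Gamma^{\hat5}=\tau_3 .
\ee
The five $\alpha^j$ anticommute. The condition $\hat K=0$ enters through its consequences
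\be
\label{umb}
\partial_zc_0=\partial_zc_1=\partial_zc_2=\partial_zc_3=0,\qquad[V,\Gamma^{\hat5}]=0\qquad\mbox{at }z=0 .
\ee

Let $\Lambda=(1+|\bm\xi|^2+\zeta^2)^{1/2}$ and $\langle r\rangle=(\Phi,\Op(r)\Phi)$. The symbol classes
$S^k$ and the standard facts which we use are stated in Appendix \ref{B}. They imply the following. If
$r\in S^0$ commutes with $c$ as a matrix and $r_1\in S^{-1}$, then the Heisenberg derivative of
$\Op(r+hr_1)$ is
\be
\label{Heis}
\Op\left(\dd r+i[c,r_1]\right)+O(h),\qquad
\dd r\equiv\partial_tr+\frac12\left(\{c,r\}-\{r,c\}\right)+i[V,r] .
\ee
Braces denote Poisson brackets. The error is $O(h)$ in operator norm, and so it is uniform in the energy.

Suppose that a scalar symbol $r\in S^0$, $r\geq0$, satisfies
\be
\label{key}
\dd r=\sum_{j,l=1}^5\omega_{jl}\,c_l\,\alpha^j+O(r),\qquad\omega_{jl}=-\omega_{lj}\in S^{-1}\ \mbox{real}.
\ee
Take $r_1=\frac1{4i}\sum\omega_{jl}\alpha^j\alpha^l$. The identity
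$[\alpha^k,\alpha^j\alpha^l]=2\delta^{kj}\alpha^l-2\delta^{kl}\alpha^j$ gives
$i[c,r_1]=-\sum\omega_{jl}c_l\alpha^j$, which cancels the sum in (\ref{key}). Corrections of this kind are
familiar in adiabatic theory \cite{Teufel}, where they involve the inverse of the spectral gap. Here no
such inverse occurs, so the gap is allowed to close. The G\aa rding inequality now gives
$|\frac{d}{dt}\langle r+hr_1\rangle|\leq C\langle r\rangle+C'h\|\Phi\|^2$. By Gronwall's inequality,
\be
\label{Gron}
\langle r\rangle_t\leq C\langle r\rangle_{t'}+C'h\|\Phi\|^2
\qquad\mbox{for all }t,t'\in[0,T]\mbox{ and all solutions }\Phi .
\ee

We apply this to the two symbols
\be
\label{lm}
\ell=\frac{c_4^2+c_5^2+|\bm c|^2}{\Lambda^2}\asymp\rho^2+\frac{|\bm\xi|^2+\zeta^2}{\Lambda^2},\qquad
m=\frac{c_4^2+c_5^2+\rho^2|\bm c|^2}{\Lambda^2}\asymp\rho^2+\frac{\zeta^2}{\Lambda^2},
\ee
where $\bm c=(c_1,c_2,c_3)$ and $\asymp$ means that each side bounds the other up to a constant. The
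equivalences follow from $|\bm c|\asymp|\bm\xi|$, $|c_5|\asymp|\rho|$ and the boundedness of $\rho$. The
bracket of any of $c_0,\dots,c_5$ with $\Lambda^{-2}$ is $O(\Lambda^{-2})$, so derivatives of the
denominators contribute only to the term $O(r)$ of (\ref{key}).

For $j=1,\dots,5$, both $\partial_tc_j$ and $\{c_0,c_j\}$ are $O(|\bm\xi|+|\zeta|+|\rho|)$. Hence $\ell$
satisfies (\ref{key}) on every wall, with $\omega_{jl}=2\Lambda^{-2}\{c_j,c_l\}$.

Now let $\hat K=0$. By (\ref{umb}), $\partial_zc_0,\dots,\partial_zc_3$ are $O(|\rho|\Lambda)$. Each of
the derivations $\partial_t,\{c_0,\cdot\},\dots,\{c_3,\cdot\}$ therefore acts as
\be
\rho\mapsto0,\qquad c_4\mapsto O(|\zeta|+|\rho|\Lambda),\qquad c_5\mapsto O(|\rho|),\qquad
\bm c\mapsto O(\Lambda),
\ee
and so maps $m$ to $O(m)$. The two remaining brackets are
\be
\{c_4,m\}=\frac{2}{\Lambda^2}\Big(\{c_4,c_5\}c_5+\rho\{c_4,\rho\}|\bm c|^2\Big)+O(m),\qquad
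\{c_5,m\}=-\frac{2}{\Lambda^2}\{c_4,c_5\}c_4+O(m).
\ee
We choose
\be
\omega_{45}=-\omega_{54}=\frac{2\{c_4,c_5\}}{\Lambda^2},\qquad
\omega_{4i}=-\omega_{i4}=\frac{2\rho\{c_4,\rho\}c_i}{\Lambda^2},
\ee
and set the other components to zero. Antisymmetry introduces the extra terms $\omega_{i4}c_4\alpha^i$,
but these are $O(|\rho\zeta|/\Lambda)=O(m)$. So $m$ satisfies (\ref{key}).

The data (\ref{data}) obey $\|\rho\Phi\|+\|h\partial_z\Phi\|\leq C\sqrt h$ for every $\psi_0$, and
$\|h\partial_{\bm x}\Phi\|\leq ChE$. Hence $\langle m\rangle_0\leq Ch$ and
$\langle\ell\rangle_0\leq C(h+h^2E^2)$. Eqs.~(\ref{Gron}) and (\ref{lm}) yield
\begin{align}
\label{loc1}
\Delta_z(\lambda,E)&\leq C\left(\lambda^{-1/2}+E/\lambda\right)&&\mbox{on every wall},\\
\label{loc2}
\Delta_z(\lambda,\infty)&\leq C\lambda^{-1/2}&&\mbox{if }\hat K=0 .
\end{align}

We turn to the converse. A symmetric tensor which vanishes on all null vectors is a multiple of the metric.
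If $\hat K\neq0$, there is therefore a future directed null vector $k$ with $\hat K(k,k)\neq0$ at some
point of the wall with $0<t<T$. Follow the null geodesic of $\gamma^{(0)}$ through $k$ back to $t=0$, where
it has position $\bm x_0$ and momentum $\bm\xi_0$. Given $\varepsilon>0$, rescale the momentum so that
$|\bm\xi_0|=\varepsilon/2$.

The matrix $c$ has the eigenvalues $c_\pm=c_0\pm(\sum_jc_j^2)^{1/2}$. Let $\Pi$ be the projector for $c_+$.
Consider the Hamiltonian trajectory of $c_+$ which starts at $(\bm x_0,\bm\xi_0)$ with $z=\zeta=0$. As long
as it stays in $z=0$, the equation $\dot z=\partial_\zeta c_+$ forces $\zeta=0$, and the trajectory is the
chosen null geodesic. The equation $\dot\zeta=-\partial_zc_+$ then forces
$\partial_z\gamma^{\mu\nu}k_\mu k_\nu=0$, that is, $\hat K(k,k)=0$. This cannot continue up to $t=T$. Hence
$z(t_1)\neq0$ at some time $t_1<T$. Choosing $t_1$ shortly after the first departure ensures that
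$c_+\neq c_-$ on $[0,t_1]$.

Take the wave packet
\be
\label{packet}
\psi_0\propto F\!\left(\frac{\bm x-\bm x_0}{\sqrt h}\right)\e^{i\bm\xi_0\cdot\bm x/h}\,v ,
\ee
where $F$ has a smooth Fourier transform of compact support and $(v,0)$ is in the range of $\Pi$ at the
initial point. Its energy is at most $\varepsilon\lambda$ for large $\lambda$. The state (\ref{data}) has
spread $O(\sqrt h)$ in all of $\bm x,z,\bm\xi,\zeta$. By Appendix \ref{B},
$\langle r\Pi\rangle_{t_1}\to1$ for a cutoff $0\leq r\leq1$ supported close to the end point of the
trajectory. Since $r\Pi\leq C\rho^2$ at $t=t_1$, we obtain
\be
\label{loc3}
\liminf_{\lambda\to\infty}\Delta_z(\lambda,\varepsilon\lambda)>0\qquad
\mbox{for every }\varepsilon>0,\quad\mbox{if }\hat K\neq0 .
\ee

Eqs.~(\ref{loc1}), (\ref{loc2}) and (\ref{loc3}) establish the criterion. \emph{The fermion is localized
uniformly in its energy if and only if the wall is totally umbilic. On any other wall, $\Delta_z\to0$ if
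and only if $E/\lambda\to0$.}

\section{Weyl equation and chirality \label{IV}}

We now estimate $\Delta_W$, show that the estimates are sharp, and then bound the wrong chirality component.

We return to (\ref{chiral}) and expand $W=W_0+zW_1+z^2W_2+O(z^3)$. All coefficients, including the
remainder, are first order operators in $x^\mu$. The energy estimates for the symmetric hyperbolic equation
$W_0\psi=0$ bound the $j$-th space-time derivatives of $\psi$ by $C_jE^j$ in $L^2$. The profile satisfies
\be
\label{rules}
Df=0,\qquad D(zf)=\nu^2f,\qquad D^\dagger f=2\lambda\mu\nu^2f,\qquad
\partial_\mu f=O(|z|+\lambda|z|^3)f ,
\ee
up to exponentially small terms from $\partial_z\vartheta$. Also $s\nu^2=1+O(z)$. Since
$f\leq C\lambda^{1/4}\e^{-\lambda z^2/4}$, each factor of $z$ contributes $\lambda^{-1/2}$ to a norm.

If $\hat K=0$, then $W_1=0$ by (\ref{expand}) and (\ref{frame}). The residual of $\Phi_a=(f\psi,0)$ is
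\be
\label{res2}
\mathcal R=(z^2fW_2\psi,\,0)+O(\lambda^{-1/2}+E\lambda^{-3/2}).
\ee
If $J=0$ as well, then $W_2=0$. Thus (\ref{Duhamel}) gives
\be
\label{W2}
\Delta_W\leq C\left(\lambda^{-1/2}+E\lambda^{-1}\right)\quad\mbox{if }\hat K=0,\qquad
\Delta_W\leq C\left(\lambda^{-1/2}+E\lambda^{-3/2}\right)\quad\mbox{if }\hat K=J=0 .
\ee

On a general wall the term $zfW_1\psi$ has to be cancelled. Let $E\leq\lambda$ and take
\be
\Phi_a=\big(f\psi+zf\psi_2,\ f\psi_1\big),\qquad\psi_1=\frac{s}{2\lambda}W_1\psi,\qquad
\psi_2=s\bar W_0\psi_1 .
\ee
Then $\psi_1=O(E/\lambda)$ and $\psi_2=O(E^2/\lambda)$. Moreover $W_0\psi_2=O(E^2/\lambda)$, with no
further power of $E$. Indeed, $W_0\bar W_0$ and $\bar W_0W_0$ have the same scalar principal symbol. So
$W_0s\bar W_0sW_1-s^2W_1\bar W_0W_0$ has order two, and its second term annihilates $\psi$.

Put $\eta=\lambda^{-1/2}+E^2\lambda^{-3/2}$, and note that $E/\lambda\leq\eta$. We have
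$\Phi_a=(f\psi,0)+O(\eta)$. The terms of the residual which contain $\partial_\mu f$ are $O(\eta)$. By
(\ref{rules}), the other terms are
\begin{align}
\mathcal R_+:&\quad f\left[(W-W_0-s\mu\nu^2W_1)\psi+zW_0\psi_2+z(W-W_0-zW_1)\psi_2+z^2W_1\psi_2\right],\\
\mathcal R_-:&\quad f\left[(\bar W-\bar W_0)\psi_1+(1-s\nu^2)\bar W_0\psi_1\right].
\end{align}
The four terms in $\mathcal R_+$ have norms of order $E\lambda^{-1}$, $E^2\lambda^{-3/2}$,
$E^3\lambda^{-5/2}$ and $E^3\lambda^{-2}$. Both terms in $\mathcal R_-$ are $O(E^2\lambda^{-3/2})$. Therefore
\be
\label{W1}
\mathcal R=(z^2fW_1\psi_2,\,0)+O(\eta),\qquad
\Delta_W\leq C\left(\lambda^{-1/2}+E^2\lambda^{-3/2}+E^3\lambda^{-2}\right).
\ee

To prove sharpness, put $\varepsilon=E^3/\lambda^2$ if $\hat K\neq0$, and $\varepsilon=E/\lambda$ if
$\hat K=0$ and $J\neq0$. Keep $\varepsilon$ small and fixed as $\lambda\to\infty$. In both cases
$\|\mathcal R\|$ and $\Delta_W$ are at most $C\varepsilon+o(1)$. In the right hand side of the first
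equation of (\ref{Duhamel}) we may then replace $\Phi$ by $(f\psi,0)$, at a cost $O(\varepsilon^2)+o(1)$.
Using $\int z^2f^2dz=(1+o(1))/2\lambda$, we find
\be
\label{overlap}
(\Phi,\Phi_a)_t=1-i\varphi(t)+O(\varepsilon^2)+o(1),\qquad
\varphi(t)=\frac1{2\lambda}\int_0^tdt'\int d^3x
\begin{cases}\psi^\dagger W_1\psi_2&(\hat K\neq0),\\ \psi^\dagger W_2\psi&(\hat K=0).\end{cases}
\ee

For $\psi_0$ take the packet (\ref{packet}), with $h$ replaced by $1/E$ and $|\bm\xi_0|=1/2$. By Appendix
\ref{B}, $\psi$ concentrates on a null geodesic of the wall with momentum $k\propto E$. To leading order each
operator in (\ref{overlap}) may be replaced by its principal symbol, such as $W(k)=-\sigma^\mu k_\mu$, and
$\psi$ by the polarization $v$ with $W_0(k)v=0$ and $v^\dagger\sigma^tv=1$.

We have $\bar W(k)W(k)=-\gamma^{\mu\nu}k_\mu k_\nu$. By (\ref{expand}), its expansion starts with $q_jz^j$,
where $j=1$ and $q_1=2s\hat K(k,k)$ in the first case, and $j=2$ and $q_2=-s^2J(k,k)$ in the second. Applying
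the term of order $z^j$ to $v$ gives $\bar W_0(k)W_j(k)v=q_jv$. On the wall, $\sigma^t=1/N$ and
$\bar W_0(k)v=2Nk^tv$. It follows that
\be
v^\dagger W_j(k)v=\frac{q_j}{2k^t},\qquad
v^\dagger W_1(k)\bar W_0(k)W_1(k)v=\frac{q_1^2}{2k^t}.
\ee
Up to $o(1)$, the phase is thus the following integral along the geodesic:
\be
\label{phase}
\varphi=\frac1{2\lambda^2}\int s^4\hat K(k,k)^2\,\frac{dt}{k^t}\quad(\hat K\neq0),\qquad
\varphi=-\frac1{4\lambda}\int s^2J(k,k)\,\frac{dt}{k^t}\quad(\hat K=0).
\ee
In both cases $\varphi=\varphi_*\varepsilon$, with $\varphi_*$ independent of $\lambda$ and $\varepsilon$.
Since the relevant tensor is trace-free and non-zero, the geodesic and the final time can be chosen so that
$\varphi_*\neq0$. Now $|(\Phi,\Phi_a)-1|\leq\Delta_W+o(1)$, and hence
\be
\liminf_{\lambda\to\infty}\Delta_W\geq|\varphi_*|\varepsilon-C\varepsilon^2>0
\ee
for all small $\varepsilon$. Together with monotonicity in $E$, this proves the sharp thresholds.
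\emph{If $\hat K\neq0$, then $\Delta_W\to0$ exactly when $E=o(\lambda^{2/3})$. If $\hat K=0$ and $J\neq0$,
then $\Delta_W\to0$ exactly when $E=o(\lambda)$.}

It remains to show that on an umbilic wall the fermion stays chiral even beyond the range of the Weyl
equation. By (\ref{compare}) and (\ref{loc2}), we may again use the auxiliary equation (\ref{Ham}). Let
$P_-=(1-\Gamma^{\hat5})/2$ and
\be
y=\Lambda^{-1}\Big(c_4\alpha^4+c_5\alpha^5+2P_-\sum_{i=1}^3c_i\alpha^i\Big)
=\Lambda^{-1}\left(c-c_0-1\otimes\bm c\cdot\bm\sigma\right)\in S^0 .
\ee
The second form shows that $[c,y]=0$.

Denote restriction to $z=\zeta=0$ by a subscript $*$. By (\ref{umb}), $(\partial_zc)_*$ and
$(\partial_zy)_*$ are multiples of $\alpha^5$, while $(\partial_\zeta c)_*$ and $(\partial_\zeta y)_*$ are
multiples of $\alpha^4$. They enter $(\dd y)_*$ only through the anticommutator of $\alpha^4$ and
$\alpha^5$, which vanishes. The other terms of $(\dd y)_*$ are built from the block diagonal matrices $c_*$,
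$V_*$ and $y_*=y_*P_-$. Each has the form $O(|\bm\xi|/\Lambda_*)P_-$, so
$|(\dd y)_*v|\leq C|y_*v|$ for every four component spinor $v$. Any symbol in $S^0$ differs from its
restriction by $O(|\rho|+|\zeta|/\Lambda)=O(\sqrt m)$. We obtain the first of the matrix inequalities
\be
\label{yineq}
(\dd y)^\dagger\,\dd y\leq C(y^2+m),\qquad y^2\leq C(P_-+m),\qquad\ell P_-\leq C(y^2+m).
\ee
The other two follow directly from the definition of $y$.

By (\ref{Heis}), the first inequality and the bound $\langle m\rangle_t\leq Ch$ of section \ref{III},
\be
\frac{d}{dt}\|\Op(y)\Phi\|^2\leq C\left(\|\Op(y)\Phi\|^2+h\right).
\ee
The initial value of $\|\Op(y)\Phi\|^2$ is $O(h)$ by the second inequality, so it remains $O(h)$. The third
inequality then gives $\langle\ell P_-\rangle_t\leq Ch$.

Fix $t$, and let $\Theta$ be the solution which equals $P_-\Phi$ at time $t$. In the state $\Theta$ we have
$\langle\ell\rangle_t\leq Ch$, and so $\langle\ell\rangle_0\leq Ch$ by (\ref{Gron}). Split
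$\Theta(0)=\Theta_<+\Theta_>$ at $|\bm\xi|^2+\zeta^2=1$. Then (\ref{lm}) and unitarity give
\be
\|\Theta_>\|\leq C\lambda^{-1/2},\qquad\|\partial_{\bm x}\Theta_<\|\leq C\lambda^{1/2},\qquad
\|\Phi_-(t)\|^2=(\Theta(0),\Phi(0)).
\ee
Suppose that $\psi_0$ contains only momenta $|\bm p|\geq E$, where $1\leq E\leq\lambda$. It is then the
divergence of a vector of spinors of norm $O(1/E)$. Integrating by parts in $(\Theta_<,\Phi(0))$, we find
$\|\Phi_-(t)\|^2\leq C\lambda^{1/2}/E$. If instead $\psi_0$ contains only momenta $|\bm p|\leq E$, then
$\|\Phi_-\|\leq C(\lambda^{-1/2}+E/\lambda)$ by (\ref{W2}). We split an arbitrary $\psi_0$ at
$E=\lambda^{5/6}$ and conclude that, in the slab,
\be
\label{chir}
\|\Phi_-(t)\|^2\leq C\lambda^{-1/3}\qquad\mbox{for every }\psi_0,\quad\mbox{if }\hat K=0 .
\ee
\emph{On a totally umbilic wall, the probability of the wrong chirality tends to zero uniformly in the
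energy.}

\section{FRW domain wall \label{V}}

We now prove the last entry of the table and consider examples.

Suppose first that $\gamma$ in (\ref{metric}) does not depend on $z$. Then $W=W_0$, and the residual of
$(f\psi,0)$ is $(i\sigma^\mu(\partial_\mu f)\psi,0)$ plus an exponentially small cutoff term. It contains no
derivative of $\psi$, so
\be
\label{all}
\Delta_W(\lambda,\infty)\leq C\lambda^{-1/2}.
\ee

For a spatially flat FRW wall with $\hat K=J=0$, the function $z$ can always be chosen so that this applies.
Write $ds^2=a^2(ds_2^2+d\bm x^2)$, where $a$ and $\chi$ are functions on the two dimensional space-time with
metric $ds_2^2$. By (\ref{expand}), the conditions $\hat K=J=0$ say that the conformal class of $\gamma$ is
constant to second order in $z$. They are therefore preserved when we divide the metric by $a^2$ and replace
$s$ by $\beta=s/a$.

In the product metric $ds_2^2+d\bm x^2$, the two tensors in brackets in (\ref{KJ}) have only a time-time
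component. Their trace-free parts vanish only if they vanish themselves. So the world line of the wall is a
geodesic of $ds_2^2$, and $d^2\beta/d\tau^2+R_{\tau n\tau n}\beta=0$ in its proper time $\tau$. This is the
Jacobi equation. Take the unit speed geodesics normal to a spacelike curve which crosses the world line
orthogonally. Choose the parameter $z$ and the curvature of this curve so that the variation field has the
initial value and derivative of $\beta$. Since $\beta>0$, these geodesics foliate a neighbourhood of the
wall for $0\leq t\leq T$. In this neighbourhood
\be
ds^2=a^2B^2dz^2+a^2\left(-d\tau^2+d\bm x^2\right),\qquad B(\tau,0)=\beta .
\ee
This has the form (\ref{metric}) with $\gamma$ independent of $z$. With the definitions and assumptions of
section \ref{II} referred to these coordinates, (\ref{all}) follows.

\begin{itemize}
\item {\bf Example 1.} $ds^2=dw^2+\e^{u(t,w)}ds^2_\mathrm{FRW}$ and $\chi=w$, as in \cite{THN}, but with
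arbitrary $u$. We can take $z=w$, and (\ref{all}) holds with
\be
f\propto\vartheta(w)\exp\left[-\frac{u(t,w)-u(t,0)}4-\frac{\lambda w^2}2\right].
\ee
If $\e^u$ factorizes, $f$ does not depend on time, and dropping the cutoff gives the exact solution of
\cite{THN}. For general $u$, one may also replace $\lambda\chi$ in (\ref{Dirac}) by
$\lambda\chi-\frac14\partial_\chi u(\phi,\chi)$, with $\phi=t$. Then $D=\nu^2(\partial_w+\lambda w)$, and
$\Phi=(\e^{-\lambda w^2/2}\psi,0)$ is exact for all times and all $\lambda>0$.

\item {\bf Example 2.} $ds^2=dw^2-N(t,w)^2dt^2+a(t,w)^2d\bm x^2$, with the wall at $w=0$ and $N(t,0)=1$.
This is the spatially flat metric of \cite{GTV} in Gaussian normal coordinates. For a null vector with
$k^t=1$ we have $\hat K(k,k)=\partial_w\ln(a/N)$. This vanishes on every smooth wall symmetric under
$w\to-w$, so (\ref{loc2}) and (\ref{chir}) hold for any expansion history. For such a wall $K_{\mu\nu}=0$,
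and the Gauss equation gives $R_{MN}k^Mk^N=-2\dot H+R_{\mu n\nu n}k^\mu k^\nu$, where $H$ is the Hubble rate
on the wall. The Einstein equation then yields
\be
J(k,k)=\kappa^2T_{MN}k^Mk^N+2\dot H+\frac{\ddot s-H\dot s}{s}.
\ee
The Weyl equation holds at all energies if this function of time vanishes. Otherwise it holds exactly for
$E=o(\lambda)$.

\item {\bf Example 3.} Let $a(\tau)$ be any flat FRW scale factor with $\dot H<0$, written in conformal
time, and put
\be
ds^2=\frac{-d\tau^2+d\bm x^2+dz^2}{\Omega^2},\qquad
\Omega=\frac1{a(\tau)}+\sqrt{1+\frac{z^2}{z_0^2}}-1,\qquad\phi=\tau,\quad\chi=z\Omega .
\ee
The induced scale factor is $a$, and the warp factor does not factorize. With flat contractions, the Einstein
tensor is
$3\Omega^{-1}(\partial_M\partial_N\Omega-\eta_{MN}\Box\Omega)+6\Omega^{-2}(\partial\Omega)^2\eta_{MN}$.
The map $(\tau,z)\mapsto(\phi,\chi)$ is invertible, so the Einstein equation of (\ref{action}) is solved by
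\be
\kappa^2\mathcal G_{pq}d\phi^pd\phi^q=\frac3\Omega\left(-a\dot H\,d\tau^2+\partial_z^2\Omega\,dz^2\right),
\qquad\kappa^2U=\frac32\Omega\Box\Omega-6(\partial\Omega)^2 .
\ee
The scalar equations follow from the Bianchi identity, as in \cite{TBN}. The matrix $\mathcal G_{pq}$ is
positive, so neither scalar is a ghost. Here $\mu=z$ and $\nu^2=1/a$. Hence
$\Phi=(\e^{-\lambda z^2/2}\psi,0)$ solves the unmodified equation (\ref{Dirac}) exactly.

\item {\bf Example 4.} $ds^2=dz^2-dt^2+(1+z/R_0)^{-2}d\bm x^2$ and $\chi=z$. This wall is not umbilic and
provides a check of the thresholds. For momentum $p$ and positive helicity, the Hamiltonian reduces to
$p(1+z/R_0)\tau_3-i\tau_2\partial_z+\lambda z\tau_1$, which we consider on the whole line. A constant
rotation about $\tau_2$ turns it into that of a flat wall. The chiral mode is a Gaussian with frequency and
centre
\be
\frac{p}{\sqrt{1+p^2/\lambda^2R_0^2}},\qquad z=-\frac{R_0\,p^2}{p^2+\lambda^2R_0^2}.
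\ee
The centre moves a finite distance when $p\sim\lambda R_0$. The leading frequency shift is
$-p^3/2\lambda^2R_0^2$, which agrees with (\ref{phase}) for $\hat K(k,k)=-p^2/R_0$.
\end{itemize}

\section{Discussions \label{VI}}

We have shown that a sufficiently strong Yukawa coupling localizes a chiral fermion on any smooth dynamical
domain wall satisfying the bounds of section \ref{II}. The factorization assumed in \cite{THN} is not needed.
The localization is uniform in the energy exactly when the wall is totally umbilic, and a reflection symmetry
is enough to guarantee this.

On a symmetric wall, the obstruction found in \cite{GTV} therefore destroys neither localization nor, in the
limit of strong coupling, chirality. What it limits is the range of the Weyl equation of the induced metric.
In terms of the proper width $d=s\lambda^{-1/2}$, the second phase in (\ref{phase}) is the one produced by
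the averaged metric $\gamma^{(0)}-\frac12d^2J$. This depends on the species through $d$, in line with the
species dependent scale factor of \cite{GTV}. The first phase in (\ref{phase}) is cubic in the momentum and
cannot be attributed to a change of metric.

Our estimates concern a test field on a fixed background and a finite time interval. The constants may grow
with $T$, and only the exact solutions in the examples are claimed for all times. We do not claim that the
exponent in (\ref{chir}) is optimal, nor the scale $\lambda^{3/2}$ for inhomogeneous walls with
$\hat K=J=0$. The localization of the graviton and of gauge fields on these general walls has not been
addressed.

\appendix

\section{Explicit forms of metric expansion and Dirac operator \label{A}}

Let a prime denote $\partial_z$. The extrinsic curvature of a leaf of constant $z$ in (\ref{metric}), and
the Ricci equation for its derivative, are
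\be
K^\mu{}_\nu=\frac1{2b}\left(u'\delta^\mu_\nu+\gamma^{\mu\alpha}\gamma'_{\alpha\nu}\right),\qquad
\partial_zK^\mu{}_\nu=-bK^\mu{}_\alpha K^\alpha{}_\nu-bR^\mu{}_{n\nu n}-\mathcal D^\mu\mathcal D_\nu b .
\ee
The matrix $\gamma^{-1}\gamma'$ is trace-free because $\det\gamma$ does not depend on $z$. At $z=0$ the first
equation gives $\gamma'=2s\hat K$. If $\hat K=0$, the trace-free part of the second gives
$\gamma''=-2s^2J$. This proves (\ref{expand}).

In any orthonormal frame $E_{\hat A}$, the Dirac operator is
$\Gamma^{\hat A}(E_{\hat A}+\frac12\mathrm{div}E_{\hat A})$ plus the term containing the totally
antisymmetric part of the spin connection. Take $E_{\hat5}=b^{-1}\partial_z$ and
$E_{\hat a}=\e^{-u/2}e_{\hat a}$, with $e_{\hat a}$ orthonormal for $\gamma$. Since the leaves are
integrable, the totally antisymmetric components with an index $\hat5$ are proportional to
\be
\label{rot}
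\gamma(e'_{\hat a},e_{\hat b})-\gamma(e'_{\hat b},e_{\hat a}).
\ee
As in \cite{BGM}, we make them vanish by transporting the frame from the wall according to
\be
\label{frame}
e'_{\hat a}=-\tfrac12\gamma^{-1}\gamma'\,e_{\hat a}.
\ee
We have $\mathrm{div}E_{\hat5}=2u'/b$, and $\mathrm{div}E_{\hat a}$ exceeds the divergence in the leaf by
$E_{\hat a}(\ln b)$. With the conformal covariance of the four dimensional Dirac operator
$\mathsf D_\gamma$ of $\gamma$, this gives
\be
\Gamma^M\nabla_M=b^{-1}\Gamma^{\hat5}(\partial_z+u')
+b^{-1/2}\e^{-5u/4}\,\mathsf D_\gamma\,\e^{3u/4}b^{1/2}.
\ee
We use
\be
\Gamma^{\hat a}=-i\begin{pmatrix}0&\bar\sigma^{\hat a}\\ \sigma^{\hat a}&0\end{pmatrix},\qquad
\sigma^{\hat a}=(1,\bm\sigma),\qquad\bar\sigma^{\hat a}=(1,-\bm\sigma),\qquad
\sigma^\mu=e^\mu_{\hat a}\sigma^{\hat a}.
\ee
After the rescaling of $\Psi$ in section \ref{II}, the normal derivative appears as
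$\nu^2(\partial_z+u'/4-b'/2b)=\nu\,\partial_z\,\nu$ and the mass as $\lambda\nu^2\mu$. This is
(\ref{chiral}).

For (\ref{Ham}) we use instead the frame $e_{\hat0}=N^{-1}(\partial_t-\bm N\cdot\partial_{\bm x})$, with
$\bm e_i$ given by the symmetric inverse square root of the spatial metric. We take the transported frame to
agree with it at $z=0$. The two frames differ by a bounded smooth four dimensional Lorentz transformation,
which preserves chirality. We also divide $\Phi$ by $\sqrt N$, which makes the norm that of $L^2$. Since
$h\sqrt N D\sqrt N=\Op(ic_4+c_5)$ exactly, the only part of $V$ which mixes the chiralities comes from
(\ref{rot}). If $\hat K=0$, then $\gamma'=0$ at $z=0$. The first $z$ derivatives of $N$, $\bm N$ and
$\bm e_i$ vanish there as well, and (\ref{umb}) follows.

\section{Semiclassical formulas and wave packets \label{B}}

Write $X=(\bm x,z)$ and $\Xi=(\bm\xi,\zeta)$. A matrix function $r(t,X,\Xi)$ belongs to $S^k$ if
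$|\partial_{t,X}^{\alpha}\partial_\Xi^{\beta}r|\leq C_{\alpha\beta}\Lambda^{k-|\beta|}$ for all
multi-indices. We put $\{r,r'\}=\partial_\Xi r\cdot\partial_Xr'-\partial_Xr\cdot\partial_\Xi r'$, keeping the
order of the matrices. The following standard results hold uniformly for $0<h\leq1$ \cite{Hor,Zw}.
\begin{enumerate}
\item If $r\in S^0$, then $\Op(r)$ is bounded on $L^2$, with adjoint $\Op(r^\dagger)$.
\item If $r\in S^k$ and $r'\in S^{k'}$, then
$\Op(r)\Op(r')=\Op\big(rr'+\frac h{2i}\{r,r'\}+h^2r''\big)$, with $r''$ bounded in $S^{k+k'-2}$.
\item (Sharp G\aa rding inequality.) If $r\in S^0$ is a non-negative Hermitian matrix, then
$\Op(r)\geq-Ch$.
\end{enumerate}
The matrix case of the last statement follows by smoothing $r$ with a Gaussian of variance $h/2$. This changes
the operator by $O(h)$ and turns it into a superposition of non-negative operators built from coherent states.
Eq.~(\ref{Heis}) follows from the first two statements. Expectation values are differentiated for Schwartz
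data, and the resulting bounds extend to $L^2$ by density.

We also use the known transport of polarized wave packets; see \cite{GMMP}. We recall the proof because $c$
depends on time. Suppose that $c_+\neq c_-$ along a trajectory of $c_+$ on $[0,t_1]$. Let $r$ be a scalar
solution of $\partial_tr+\{c_+,r\}=0$, with $0\leq r\leq1$, equal to one near the trajectory and supported
in a small neighbourhood of it. Insert $c=c_-+(c_+-c_-)\Pi$ into $\dd(r\Pi)$. The terms containing
$\{\Pi,\Pi\}$ cancel, and we find
\be
\dd(r\Pi)=\left(\partial_tr+\{c_+,r\}\right)\Pi+Q=Q .
\ee
Here $Q$ is a combination, with scalar coefficients, of $[V,\Pi]$, of first derivatives $\partial\Pi$, and of
$\Pi\,\partial\Pi$ and $(\partial\Pi)\Pi$. Since $\Pi^2=\Pi$, all of these exchange the two eigenspaces of
$c$. On such matrices $[c,\cdot]$ is invertible, so $Q+i[c,r_1]=0$ for a smooth $r_1$ of compact support. By
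(\ref{Heis}), $\langle r\Pi\rangle_t=\langle r\Pi\rangle_0+O(h)$.

For the packets used in the text, $\langle r\Pi\rangle_0\to1$. The support of $r$ can be taken arbitrarily
small. At time $t$ the state therefore concentrates at the corresponding point of the trajectory, with
polarization in the range of $\Pi$.

The same proof applies to the Weyl equation on the wall, where $\Pi$ has rank one. In that case all
semiclassical Sobolev norms of the packet are bounded, and time derivatives can be eliminated by the equation.
The expectation value of a semiclassical differential operator thus converges to that of its principal symbol
on the trajectory. Dominated convergence justifies the time integration leading to (\ref{phase}).

\end{document}
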